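# A short proof of Early's theorem on weighted blade arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Early proved that the positive tropical Grassmannian, modulo lineality, is linearly isomorphic to the space of matroidal weighted blade arrangements. We give a short, self-contained proof. We write the alternating sums that define the isomorphism as products of linear forms, which makes their boundaries a calculation with two factors. This leads to one identity, from which we read off the kernel, the surjectivity and the tropical Plücker relations. We also prove, instead of citing, that these relations characterize the positive tropical Grassmannian.

## 1. The theorem

Fix $2\le k\le n-2$. We write $Lab$ for $L\cup\{a,b\}$, and similarly for other unions.

### The positive tropical Grassmannian

Let $K$ be the field of real Puiseux series in $t$. The valuation of a nonzero series is its lowest exponent. The series is *positive* if its lowest coefficient is positive.

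Consider the $k\times n$ matrices over $K$ whose maximal minors $p_J$ are all positive. Following [SW05], $\operatorname{Trop}^+G(k,n)\subset\mathbb R^{\binom{[n]}k}$ is the closure of the set of their valuation vectors $(\operatorname{val}p_J)_J$.

The *positive Dressian* $\operatorname{Dr}^+(k,n)$ is the set of $\pi\in\mathbb R^{\binom{[n]}k}$ such that

$$\pi_{Lac}+\pi_{Lbd}=\min(\pi_{Lab}+\pi_{Lcd},\ \pi_{Lad}+\pi_{Lbc})\tag{1}$$

whenever $|L|=k-2$ and $a,b,c,d\notin L$ are distinct and in cyclic order.

The *lineality space* $\Lambda$ consists of the vectors $\pi_J=\sum_{j\in J}x_j$ with $x\in\mathbb R^n$.

### Weighted blade arrangements

These definitions are from [E20, §4]. Let $L\subset[n]$ with $|L|\le k-2$. Give $E=[n]\setminus L$ the induced cyclic order, and write $a^-$ and $a^+$ for the predecessor and successor of $a$ in $E$. A subset of $E$ is *frozen* if it is a cyclic interval of $E$.

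Let $\mathfrak B^{(L)}$ be the real vector space generated by symbols $\beta_J$, one for each $(k-|L|)$-subset $J\subset E$, subject to $\beta_J=0$ for frozen $J$. The space of *weighted blade arrangements* is $\mathfrak B_{k,n}=\mathfrak B^{(\emptyset)}$. It has dimension $\binom nk-n$.

For $|L|<k-2$ and $j\in E$, the boundary map $\partial_j:\mathfrak B^{(L)}\to\mathfrak B^{(Lj)}$ is

$$\partial_j\beta_J=\beta_{J\setminus\ell},\qquad \ell=\text{the first element of $J$ in the list } j,\ j^+,\ j^{++},\dots$$

It takes frozen sets to frozen sets, so it is well defined. Let $\partial_L$ be the composite of the $\partial_j$ for $j\in L$, in any fixed order.

When $|L|=k-2$, an element $\sum w_{ij}\beta_{ij}$ of $\mathfrak B^{(L)}$ is a weighting of the diagonals of the polygon with vertex set $E$. Call it *admissible* if all weights are nonnegative and the support is weakly separated, that is, no two diagonals of nonzero weight cross. Define

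$$\mathcal Z_{k,n}=\{\beta\in\mathfrak B_{k,n}:\ \partial_L\beta\text{ is admissible whenever }|L|=k-2\}.$$

Early also words the support condition in terms of matroid subdivisions. The appendix checks that the two wordings agree.

Finally, for each $(k-|L|)$-subset $J\subset E$, put

$$\mathcal L_J=-\sum_{M}(-1)^{|M|}\beta_{J_M}\in\mathfrak B^{(L)}.$$

Here $M$ ranges over the subsets of $\{a\in J:a^-\notin J\}$, and $J_M$ is obtained from $J$ by replacing each $a\in M$ with $a^-$. Early's map is

$$\Phi:\mathbb R^{\binom{[n]}k}\to\mathfrak B_{k,n},\qquad \Phi(\pi)=\sum_J\pi_J\mathcal L_J .$$

**Theorem** (Early [E20, Lemma 4.14 and Theorem 4.16]). *The map $\Phi$ is surjective with kernel $\Lambda$, and*

$$\Phi(\pi)\in\mathcal Z_{k,n}\iff\pi\in\operatorname{Dr}^+(k,n)\iff\pi\in\operatorname{Trop}^+G(k,n).$$

*Hence $\Phi$ maps $\operatorname{Trop}^+G(k,n)$ onto $\mathcal Z_{k,n}$, and every fiber is a translate of $\Lambda$.*

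We use the min convention of [E20, Definition 4.18]. Lemma 4.14 of that paper is printed with max, for which $\Phi$ must be replaced by $-\Phi$.

## 2. Previous proofs and what is new

Early's proof has four parts.

1. **The linear isomorphism.** This rests on piecewise-linear height functions (the planar basis), a directed distance on the hypersimplex, and an inversion formula for sums over cubes [E20, §3]. It also uses the description in [E19] of the subdivision induced by a blade.
2. **The boundary of $\mathcal L_J$.** The formula is [E20, Proposition 4.8]. Its proof is omitted there, apart from the indication that terms cancel in pairs.
3. **A computation in rank two.** It compares each weight with the total weight of the diagonals crossing it, and then sums these comparisons.
4. **The equality $\operatorname{Dr}^+=\operatorname{Trop}^+$.** This is quoted from Speyer–Williams [SW21] and Arkani-Hamed–Lam–Spradlin [ALS]. The former use a network parametrization and the cluster structure of the Grassmannian. The latter treat all positroid cells and give two proofs, one from the relations (1) and one by tropical bridge reduction.

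I know of no other proof of the full theorem. The recent paper of Early and Lam [EL, Theorems 3.1 and 2.1] states part 1 through the same planar basis, and quotes part 4.

The theorem itself is not new. The simplifications are as follows.

- **The machinery of part 1 is eliminated.** We deduce the linear isomorphism from the boundary formula and rank–nullity. We need no height functions, distances, inversion formula or subdivisions.
- **Part 2 gets a complete proof in a few lines**, by factoring $\mathcal L_J$.
- **Part 3 becomes a comparison of two rectangular sums.** The telescoping sum is already in [E20], and the underlying fact is a planar form of the four-point condition for tree metrics [B]. Applying the sum twice removes the need for sums over crossing diagonals.

Part 4 is proved in Section 4, so that no work is left in a citation. There I claim only a short arrangement of known ideas. The plan of matching one family of minors and propagating is that of [SW21]. The triangular system, which replaces the network parametrization, is the classical one for initial minors (see [FZ]). The induction is a variant of one by Danilov, Karzanov and Koshevoy [DKK, Proposition 2.1].

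The whole proof uses only linear algebra and the three-term Plücker identity for determinants.

## 3. Blades and the three-term relations

### Step 1. Factor $\mathcal L_J$

Write $\beta_I$ as the squarefree monomial $\prod_{i\in I}y_i$. Then the definition of $\mathcal L_J$ reads

$$\mathcal L_J=-\prod_{a\in J}f_a,\qquad f_a=y_a-\varepsilon_a\,y_{a^-},\qquad \varepsilon_a=\begin{cases}1&\text{if }a^-\notin J,\\0&\text{if }a^-\in J.\end{cases}\tag{2}$$

For example, on $E=[6]$ we have $\mathcal L_{235}=-(y_2-y_1)\,y_3\,(y_5-y_4)$.

Different factors involve disjoint arcs of $E$. The map $\partial_j$ deletes from each monomial the first variable at or after $j$.

**Lemma.** *If $j\notin J$, then $\partial_j\mathcal L_J=0$. If $j\in J$, then $\partial_j\mathcal L_J=\mathcal L_{J\setminus j}$, where the right side is formed in $E\setminus j$.*

*Proof.* We compute with polynomials, before setting frozen monomials to zero. Let $m$ be the first element of $J$ strictly after $j$.

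If $j\notin J$, then $f_m=y_m-y_{m^-}$, and the deleted variable always comes from this factor. So the factor becomes $1-1=0$.

If $j\in J$, write $\mathcal L_J=-f_jf_mF$. A monomial that takes $y_j$ from $f_j$ loses $y_j$. A monomial that takes $y_{j^-}$ from $f_j$ loses its variable from $f_m$. Hence

$$\partial_j\mathcal L_J=-\big[f_m-\varepsilon_j(1-\varepsilon_m)\,y_{j^-}\big]F.$$

If $m\ne j^+$, then $\varepsilon_m=1$ and the bracket is $y_m-y_{m^-}$. If $m=j^+$, then $\varepsilon_m=0$ and the bracket is $y_m-\varepsilon_jy_{j^-}$. In both cases the bracket is the factor that (2) assigns to $m$ for $J\setminus j\subset E\setminus j$. The other factors are unchanged, since no element of $J$ other than $m$ can have predecessor $j$. ∎

### Step 2. The key identity

Fix $\pi$ and a set $L$ of size $k-2$, and write $\partial_L\Phi(\pi)=\sum w_{ij}\beta_{ij}$. Applying the lemma $k-2$ times gives

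$$\partial_L\Phi(\pi)=\sum_{\{a,b\}\subset E}\pi_{Lab}\,\mathcal L_{ab}.$$

For a diagonal $ij$, the vertices $i,i^+,j,j^+$ are distinct. By (2), the monomial $y_iy_j$ occurs in exactly four of the $\mathcal L_{ab}$, and

$$w_{ij}=\pi_{Li^+j}+\pi_{Lij^+}-\pi_{Lij}-\pi_{Li^+j^+}.$$

Let $a,b,c,d\in E$ be distinct and in cyclic order. Write $[a,b)$ for the arc $a,a^+,\dots,b^-$. Every pair $ij$ with $i\in[a,b)$ and $j\in[c,d)$ is a diagonal. The sum of their weights telescopes in both indices:

$$\boxed{\,W(a,b,c,d):=\sum_{i\in[a,b)}\ \sum_{j\in[c,d)}w_{ij}=\pi_{Lad}+\pi_{Lbc}-\pi_{Lac}-\pi_{Lbd}.\,}\tag{3}$$

Rotating the four labels gives $W(b,c,d,a)=\pi_{Lab}+\pi_{Lcd}-\pi_{Lac}-\pi_{Lbd}$. So relation (1) says exactly that

$$\min\big(W(a,b,c,d),\ W(b,c,d,a)\big)=0.\tag{4}$$

### Step 3. $\Phi(\pi)\in\mathcal Z_{k,n}$ if and only if $\pi\in\operatorname{Dr}^+(k,n)$

For each $L$, we show that $w$ is admissible if and only if (4) holds for all $a,b,c,d$.

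Suppose $w$ is admissible. Both sums in (4) are nonnegative. Every diagonal in the first sum crosses every diagonal in the second, so the sums cannot both be positive. Thus (4) holds.

Conversely, suppose (4) always holds. Then $w_{ij}=W(i,i^+,j,j^+)\ge0$ for every diagonal $ij$. Any two crossing diagonals can be written $ac$ and $bd$ with $a,b,c,d$ in cyclic order. Then $w_{ac}$ is a term of the first sum in (4), and $w_{bd}$ is a term of the second. One of these sums of nonnegative terms is zero, so $w_{ac}=0$ or $w_{bd}=0$. Thus $w$ is admissible.

### Step 4. $\Phi$ is surjective with kernel $\Lambda$

Suppose $\Phi(\pi)=0$. Then every $W$ vanishes, so (3) gives

$$\pi_{Lab}+\pi_{Lcd}=\pi_{Lac}+\pi_{Lbd}=\pi_{Lad}+\pi_{Lbc}$$

for all $L$ of size $k-2$ and all distinct $a,b,c,d\notin L$.

Let $S$ be a $(k-1)$-set avoiding $a$ and $b$. These equations say that $\pi_{Sa}-\pi_{Sb}$ is unchanged when one element of $S$ is exchanged. So it is a number $D(a,b)$ independent of $S$. Since $k-1\le n-3$, we may choose $S$ to avoid $n$ as well. This gives $D(a,b)=x_a-x_b$, where $x_a=D(a,n)$ and $x_n=0$.

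Therefore $\pi_J-\sum_{j\in J}x_j$ is unchanged when one element of $J$ is exchanged, and so it is constant. Constant vectors lie in $\Lambda$. Hence $\ker\Phi\subseteq\Lambda$, and

$$n=\binom nk-\dim\mathfrak B_{k,n}\ \le\ \dim\ker\Phi\ \le\ \dim\Lambda\ \le\ n .$$

Equality holds throughout. So $\ker\Phi=\Lambda$ and $\Phi$ is surjective.

## 4. The three-term relations and matrices

It remains to prove that $\operatorname{Trop}^+G(k,n)=\operatorname{Dr}^+(k,n)$. In this section intervals are ordinary intervals of $[n]$. For $a<b<c<d$ outside $L$, the maximal minors of any matrix satisfy

$$p_{Lac}\,p_{Lbd}=p_{Lab}\,p_{Lcd}+p_{Lad}\,p_{Lbc}.\tag{5}$$

Sums, products and quotients of positive series are positive. For positive $u$ and $v$ we have $\operatorname{val}(u+v)=\min(\operatorname{val}u,\operatorname{val}v)$. So (5) implies (1) when all minors are positive. Since $\operatorname{Dr}^+(k,n)$ is closed, it contains $\operatorname{Trop}^+G(k,n)$.

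Conversely, $\operatorname{Dr}^+(k,n)$ is a finite union of rational polyhedral cones, so its rational points are dense. It therefore suffices to realize a rational $\pi\in\operatorname{Dr}^+(k,n)$ by a matrix.

The *tail* of a $k$-set $J$ is what remains after removing its longest initial segment $\{1,\dots,i\}$, where $i\ge0$. The *width* of $J$ is the size of the smallest interval containing its tail. Call $J$ *solid* if its tail is an interval, possibly empty. The solid sets are $[k]$ and

$$R(i,d)=[1,i-1]\cup[d-k+i,\,d],\qquad 1\le i\le k<d\le n.$$

### Step 5. There is a matrix with $p_J=t^{\pi_J}$ for every solid $J$

Choose columns $v_1,\dots,v_k\in K^k$ with determinant $t^{\pi_{[k]}}$. Let $d>k$, and suppose $v_1,\dots,v_{d-1}$ give the required minors for all solid subsets of $[d-1]$.

Put $v_d=z_1v_1+\dots+z_kv_k$ with unknowns $z_s\in K$. The minor $p_{R(i,d)}$ is a linear form in $z_i,\dots,z_k$. The coefficient of $z_i$ is $\pm p_{J'}$, where $J'=[1,i]\cup[d-k+i,d-1]$. This is a solid subset of $[d-1]$, so the coefficient is nonzero.

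Thus the $k$ equations $p_{R(i,d)}=t^{\pi_{R(i,d)}}$ form a triangular system with nonzero diagonal. Solving it gives the column $v_d$.

### Step 6. Every minor $p_J$ of this matrix is positive and has valuation $\pi_J$

We induct on the width of $J$. The claim holds for solid $J$ by Step 5.

Otherwise, let $b$ and $d$ be the least and greatest elements of the tail. Choose $c\notin J$ between them, and let $a$ be the least element not in $J$. Then $a<b<c<d$. Put $L=J\setminus\{b,d\}$.

Each of the five sets $Lab$, $Lac$, $Lad$, $Lbc$, $Lcd$ meets $[1,b-1]$ in an initial segment, so its tail lies in $[b,d]$. Each also omits $b$ or $d$. Hence all five have smaller width than $J=Lbd$. By (5) and induction,

$$p_J=\frac{p_{Lab}\,p_{Lcd}+p_{Lad}\,p_{Lbc}}{p_{Lac}}$$

is positive. Its valuation is $\min(\pi_{Lab}+\pi_{Lcd},\,\pi_{Lad}+\pi_{Lbc})-\pi_{Lac}$, which equals $\pi_J$ by (1).

So $\pi\in\operatorname{Trop}^+G(k,n)$. Together with Steps 3 and 4, this proves the theorem. ∎

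**Remark (fan structure).** The cone of the Plücker fan containing $\pi$ is specified by which terms attain the minima in (1), that is, by which sums $W$ vanish. Each $W$ is a sum of nonnegative weights, and each weight is itself a $W$. So $\Phi$ identifies this fan with the decomposition of $\mathcal Z_{k,n}$ according to the supports of the $\partial_L\beta$.

## Appendix. The geometric wording of the support condition

The abstract of [E20] requires the support of $\partial_L\beta$ to be weakly separated, as we did. Definition 4.11 there requires the blades in the support to cut

$$\Delta=\Big\{x\in[0,1]^E:\sum_{p\in E} x_p=2\Big\}$$

into matroid polytopes. The equivalence is the rank two case of a theorem in [E19]. Here is a direct check.

Identify $E$ with $[m]$, and write $x_A=\sum_{p\in A}x_p$. For a diagonal $ij$, the blade at $e_i+e_j$ is the locus where the minimum of the partial sums $s_q=\sum_{p\le q}(x-e_i-e_j)_p$, for $q\in[m]$, is attained at least twice. In the interior of $\Delta$, the cyclic sequence $(s_q)$ falls at $q=i,j$ and rises elsewhere, so only $s_i$ and $s_j$ can be minimal. The blade therefore cuts $\Delta$ along $s_i=s_j$, into the two pieces $x_{(i,j]}\le1$ and $x_{(j,i]}\le1$.

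Suppose no two diagonals in the support cross. A full-dimensional cell is then cut out of $\Delta$ by inequalities $x_A\le1$, where any two of the arcs $A$ are nested, are disjoint, or cover $E$. The last case would force $x_A=1$ on the cell, so it does not occur. Hence the maximal arcs are disjoint. The cell is the polytope of the rank two matroid whose parallel classes are these arcs and the remaining singletons.

Suppose instead that $ac$ and $bd$ are in the support, with $a,b,c,d$ in cyclic order. On the octahedral face $x_a+x_b+x_c+x_d=2$, the two cuts are $x_b+x_c=1$ and $x_c+x_d=1$. They meet in the segment from $e_a+e_c$ to $e_b+e_d$. This segment is a union of edges of the subdivision and is not parallel to any $e_p-e_q$. So some cell is not a matroid polytope.
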